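\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\ppad}{\textup{\textsf{PPAD}}\xspace}
\newcommand{\pc}{\textup{\textsc{Pure-Circuit}}\xspace}
\newcommand{\NAND}{\textup{\textsf{NAND}}\xspace}
\newcommand{\PURE}{\textup{\textsf{PURIFY}}\xspace}
\newcommand{\zero}{\textup{\textsf{zero}}\xspace}
\newcommand{\one}{\textup{\textsf{one}}\xspace}
\newcommand{\vs}{\mathbf{s}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\clip}{clip}
\DeclareMathOperator{\Free}{Free}
\DeclareMathOperator{\val}{val}

\title{Tight Inapproximability for Graphical Games\\ with Any Number of Actions}
\author{Claude}
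\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a graphical game with $m$ actions per player, uniform mixing is a $(1-1/m)$-Nash equilibrium. We show that this is optimal for every $m\ge2$: finding an $\eps$-Nash equilibrium is \ppad-complete for every constant $0<\eps<1-1/m$, even in win-lose games of bounded degree. Deligkas, Fearnley, Hollender, and Melissourgos proved the case $m=2$ and conjectured that the threshold stays at $1/2$ for larger $m$. Unless $\ppad=\mathsf{FP}$, this fails already for three actions. The threshold remains $1-1/m$ if only the average regret has to be small. For in-degree $d$ we locate the threshold at $1-1/m-\Theta_m(\sqrt{\log d/d})$, with the sharp leading constant when $m=2$, and at $1-d^{-\Theta(1)}$ when the number of actions is unrestricted. Our main reduction starts from the recent PCP theorem for \ppad.
\end{abstract}

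\section{Introduction}

In the graphical games of Kearns, Littman, and Singh~\cite{KLS01}, the players are the vertices of a directed graph, and each player's payoff depends on her own action and on the actions of her in-neighbours. With $m$ actions and in-degree $d$, a table of $m^{d+1}$ numbers describes a player. For constant $m$ and $d$, the number of payoffs is thus linear in the number of players.

We scale payoffs to $[0,1]$. The \emph{regret} of a player is the most that she can gain by deviating. In an \emph{$\eps$-Nash equilibrium} ($\eps$-NE) all regrets are at most $\eps$. In an \emph{$\eps$-well-supported Nash equilibrium} ($\eps$-WSNE), every action in use is within $\eps$ of a best response. A player who mixes uniformly puts probability $1/m$ on a best response, so a $(1-1/m)$-NE can be written down without reading the payoffs. This paper asks whether an efficient algorithm can do better.

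\paragraph{The complexity of finding equilibria.}
Computing a Nash equilibrium of a graphical game is \ppad-hard~\cite{DGP09}, and Rubinstein~\cite{Rub18} extended this to $\eps$-NE for a small constant $\eps$. Deligkas, Fearnley, Hollender, and Melissourgos~\cite{DFHM23} then settled the two-action case, where $\eps$-NE is hard for all $\eps<1/2$ and $\eps$-WSNE is hard for all $\eps<1$. They left open the threshold for $\eps$-NE with more actions, and conjectured that a $1/2$-NE of any graphical game can be found in polynomial time.

Deng, Li, Wang, and Zhang~\cite{DLWZ26} recently ruled out such an algorithm under the exponential time hypothesis for \ppad. For every $\eps<1$ they obtain a quasipolynomial lower bound for games with a constant number of players, even if only the average regret has to be at most $\eps$. Their games need a growing number of actions, and they can be solved in quasipolynomial time. Their result therefore gives neither \ppad-hardness nor a bound for any fixed $m$. To our knowledge, the whole range $1/2\le\eps<1-1/m$ was open for every fixed $m\ge3$.

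\paragraph{Our Contribution.}
We close this range. Our main result, Theorem~\ref{thm:main}, is the following.
\begin{quote}
\emph{For every $m\ge2$ and every constant $0<\eps<1-1/m$, finding an $\eps$-NE of an $m$-action graphical game is \ppad-complete, even for win-lose games of bounded degree.}
\end{quote}
The same reduction gives tight bounds when some players may be far from equilibrium (Section~\ref{sec:weak}).
\begin{itemize}
\item The threshold for the \emph{average} regret is also $1-1/m$.
\item For each integer $2\le r<m$, one can efficiently give an $r/m$ fraction of the players regret at most $1-1/r$. Any larger constant fraction is \ppad-hard.
\item For each $0<\eps<1$, one can efficiently make a $1/m$ fraction of the players satisfy the $\eps$-WSNE condition. Any larger constant fraction is \ppad-hard.
\end{itemize}
The last item strengthens the hardness of $\eps$-WSNE for all $\eps<1$ from~\cite{DFHM23}, even for two actions.

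In Section~\ref{sec:degree} we determine how much an algorithm can gain from a bound $d$ on the in-degree. For large $d$, the values of $\eps$ for which $\eps$-NE is easy or hard are as follows.
\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{c||c|c}
Actions & Polynomial time & \ppad-hard\\ \hline
$2$ & $\frac12-\big(\sqrt{\ln d}-O(1)\big)/\sqrt d$ & $\frac12-\big(\sqrt{\ln d}+4\big)/\sqrt d$\\
fixed $m$ & $1-\frac1m-\Omega_m\big(\sqrt{\ln d/d}\big)$ & $1-\frac1m-O_m\big(\sqrt{\ln d/d}\big)$\\
unrestricted & $1-\frac{1}{e(d+1)}$ & $1-d^{-\Omega(1)}$
\end{tabular}
\end{center}

The lower bound in the first row needs only the hardness of \pc~\cite{DFHM24}. All the other lower bounds use the PCP theorem for \ppad, which was conjectured by Babichenko, Papadimitriou, and Rubinstein~\cite{BPR16} and is proved in a recent preprint of OpenAI~\cite{OAI26}. We use it as a black box, in the form of Theorem~\ref{thm:pcp}. We make no exponential-time assumption.

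The gate-by-gate reduction of~\cite{DFHM23} cannot reach $\eps=1/2$. At that point a player may split her probability equally between the action that encodes $0$ and the action that encodes $1$, and then her strategy says nothing about her inputs. We instead reward each group of players for an action that the group currently plays with frequency at most about $1/m$. No continuous rule selects such an action, and equilibria sit where the selection jumps. Our main tool is a local Lipschitz map that rounds almost every coordinate of any vector to $\pm1$, unless that vector reveals a solution to a \ppad-hard problem (Theorem~\ref{thm:round}). With this map, it is hard to find a profile at which more than a small fraction of the groups are near a jump.

\paragraph{Further Related Work.}
Replacing a player by a group and applying concentration is a standard device; see~\cite{CCT17,DFHM23}. Amplifying regret over many rounds, each of which either makes progress or reveals a solution, is also the plan of Deng et al.~\cite{DLWZ26}. Each of their rounds enlarges the action sets, whereas the rounds in our main reduction only enlarge the degree. Section~\ref{sec:many} is a local adaptation of their construction. Our rounding map borrows the repeated freezing of coordinates from the partial colouring method~\cite{Beck81,LM15}, and it uses expanders much as in distance amplification for codes~\cite{ABNNR92}. For polymatrix games, a $(1/2+\gamma)$-NE can be found in polynomial time for every constant $\gamma>0$~\cite{DFSS17}, so our main theorem does not extend to them.

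\section{Preliminaries}

We write $[k]=\{1,\dots,k\}$ and $\clip(t)=\max\{-1,\min\{1,t\}\}$. Lipschitz constants refer to the $\ell_\infty$ norm. We use Hoeffding's inequality~\cite{Hoe63}: if $X$ is the average of $k$ independent $[0,1]$-valued variables, then each of the events $X\ge\E X+t$ and $X\le\E X-t$ has probability at most $\exp(-2kt^2)$.

\subsection{Graphical Games}

An $m$-action graphical game consists of a loopless directed graph on the players and, for each player $i$, an explicitly listed rational tensor $R_i:[m]\times[m]^{N^-(i)}\to[0,1]$. Here $N^-(i)$ is the set of in-neighbours of $i$. The game is \emph{win-lose} if all entries are $0$ or $1$. A family of games has \emph{bounded degree} if all in-degrees and out-degrees are at most a constant.

A strategy profile $\vs$ gives each player $i$ a distribution $s_i$ on $[m]$. Let $u_i(a,\vs_{-i})$ be the expectation of $R_i(a;\cdot)$ when the in-neighbours draw their actions independently from $\vs$. The regret of $i$ is
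\[
\max_{b\in[m]}u_i(b,\vs_{-i})-\sum_{a\in[m]}s_i(a)\,u_i(a,\vs_{-i}).
\]
Player $i$ is \emph{$\eps$-well-supported} if $u_i(a,\vs_{-i})\ge\max_b u_i(b,\vs_{-i})-\eps$ whenever $s_i(a)>0$. This implies that her regret is at most $\eps$. For $\eps>0$, finding an $\eps$-WSNE of a graphical game is in \ppad~\cite{DGP09,DFP06}. This gives membership in all of our completeness results, so we only prove hardness.

\subsection{The \pc Problem}

An instance of \pc has a set $V$ of $n$ nodes and a set of gates. Each gate involves three distinct nodes, and each node is an output of exactly one gate. An assignment $\val:V\to\{0,1,\bot\}$ satisfies a gate under the following conditions.
\begin{itemize}
\item \NAND, with inputs $u,v$ and output $w$. If both inputs are $1$, then $\val(w)=0$. If some input is $0$, then $\val(w)=1$.
\item \PURE, with input $u$ and outputs $v,w$. At least one output is in $\{0,1\}$. If $\val(u)\in\{0,1\}$, then both outputs equal $\val(u)$.
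\end{itemize}

\begin{theorem}[\cite{DFHM24}]\label{thm:pc}
Finding an assignment that satisfies all gates is \ppad-complete.
\end{theorem}

A \emph{$\delta$-solution} is an assignment that satisfies at least a $1-\delta$ fraction of the gates.

\begin{theorem}[PCP theorem for \ppad~\cite{OAI26,DFHM26}]\label{thm:pcp}
There is a constant $\delta\in(0,1)$ such that finding a $\delta$-solution is \ppad-hard, even when every node is an input of exactly one gate.
\end{theorem}

The main theorem of~\cite{OAI26} gives the corresponding hardness for generalized circuits, and \cite[Theorem~2.2]{DFHM26} shows that the two forms are equivalent.\footnote{In~\cite{OAI26} a node need not be the output of a gate. Deleting unused nodes and giving the other such nodes constant gates at most triples the number of gates, and so changes only $\delta$.} We fix a rational $\delta$ as in the theorem, and call an instance with the stated restriction a \emph{circuit}.

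We will use a continuous form of the gates. Given a circuit, define $g:[-1,1]^V\to[-\frac12,\frac12]^V$ by
\begin{align*}
g_w(z)&=-\tfrac12\clip(4\min\{z_u,z_v\}) &&\text{for a \NAND gate,}\\
g_v(z)&=\tfrac12\clip(8z_u+1),\qquad g_w(z)=\tfrac12\clip(8z_u-1) &&\text{for a \PURE gate.}
\end{align*}
This map is $4$-Lipschitz. We say that $z$ \emph{violates} node $v$ if $|z_v-g_v(z)|>1/4$.

\begin{lemma}\label{lem:decode}
From a rational $z$ that violates at most $\delta n/2$ nodes, a $\delta$-solution can be computed in polynomial time.
\end{lemma}
\begin{proof}
Let $\val(v)$ be $1$ if $z_v\ge1/4$, $0$ if $z_v\le-1/4$, and $\bot$ otherwise. An unviolated node $v$ gets value $1$ if $g_v(z)=1/2$, and value $0$ if $g_v(z)=-1/2$.

Consider a gate with no violated output. If it is a \NAND gate, then $g_w=-1/2$ when both inputs are $1$, and $g_w=1/2$ when some input is $0$. If it is a \PURE gate, then $g_v=g_w=1/2$ on input $1$, and $g_v=g_w=-1/2$ on input $0$. Moreover, $g_v=1/2$ if $z_u\ge0$, and $g_w=-1/2$ if $z_u\le0$. So the gate is satisfied in either case. Hence at most $\delta n/2$ gates fail, and there are at least $n/2$ gates.
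\end{proof}

\section{Local Rounding}\label{sec:round}

Let $I$ be a finite set. For $x\in[-1,1]^I$, the coordinates in $\Free(x)=\{i:|x_i|<1\}$ are \emph{free}, and the others are \emph{frozen}. A map $\Phi:[-1,1]^I\to[-1,1]^I$ is \emph{$K$-local} if it is $K$-Lipschitz and there are sets $\Gamma(i)\subseteq I$ such that
\begin{itemize}
\item $i\in\Gamma(i)$, and $\Phi_i$ depends only on the coordinates in $\Gamma(i)$;
\item each set $\Gamma(i)$ has at most $K$ elements, and each $j\in I$ lies in $\Gamma(i)$ for at most $K$ indices $i$.
\end{itemize}
The composition of a $K$-local map and a $K'$-local map is $KK'$-local.

Fix a constant $\eta\in(0,1)$ and a circuit. We want a local map that keeps frozen coordinates unchanged and leaves fewer than $\eta|I|$ coordinates free, except at points that reveal a $\delta$-solution. We will place the circuit on the coordinates that are currently free, freeze those at which a node is violated, and repeat.

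\paragraph{Placing the circuit.}
The placement must be computed locally, for an arbitrary set of free coordinates. For this we need a standard property of expanders.

\begin{lemma}\label{lem:expander}
For every $\alpha>0$ there is a $D$ with the following property. For every $q\ge1$ one can construct, in time polynomial in $q$, permutations $\pi_1,\dots,\pi_D$ of a set $W$ of size $q^2$ such that any $A,B\subseteq W$ with $|A|,|B|\ge\alpha|W|$ satisfy $\pi_j(A)\cap B\neq\emptyset$ for some $j$.
\end{lemma}
\begin{proof}
The Margulis--Gabber--Galil graph on $W=\mathbb Z_q^2$ is defined by eight explicit permutations, and its nontrivial eigenvalues have absolute value at most $5\sqrt2$; see~\cite[Section~8]{HLW06}. Choose $h$ with $\lambda:=(5\sqrt2/8)^h<\alpha$, and take all $D=8^h$ products of $h$ of these permutations. By the expander mixing lemma,
\[
\frac1D\sum_j|\pi_j(A)\cap B|\ \ge\ \frac{|A||B|}{|W|}-\lambda\sqrt{|A||B|}\ >\ 0.\qedhere
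\]
\end{proof}

Apply the lemma with $\alpha=\min\{\eta/2,\delta/16\}$ and $q=\lceil\sqrt n\,\rceil$. Then $n\le|W|\le4n$, and we regard $V$ as a subset of $W$. Put
\[
C=\lceil2D/\eta\rceil,\qquad I=W\times[C].
\]
We call the ordered set $\{u\}\times[C]$ \emph{block $u$}.

Let $S\subseteq I$. A block is \emph{rich} if it contains at least $D$ elements of $S$. For $v\in V$, let $j$ be the least index such that block $\pi_j(v)$ is rich. The \emph{host} $h_S(v)$ is the $j$-th element of $S$ in that block. If no such $j$ exists, then $v$ has no host.

\begin{lemma}\label{lem:host}
Distinct nodes have distinct hosts. If $|S|\ge\eta|I|$, then at most $\delta n/4$ nodes have no host.
\end{lemma}
\begin{proof}
A host determines its block $u$ and its rank $j$ among the elements of $S$ in that block. It therefore determines the node $v=\pi_j^{-1}(u)$.

The blocks that are not rich contain at most $D|W|\le\eta|I|/2$ elements of $S$ in total. So if $|S|\ge\eta|I|$, then at least $\eta|W|/2\ge\alpha|W|$ blocks are rich. No $\pi_j$ sends a node without a host to a rich block. By Lemma~\ref{lem:expander}, there are fewer than $\alpha|W|\le\delta n/4$ such nodes.
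\end{proof}

For $x\in[-1,1]^I$, define $z^S(x)\in[-1,1]^V$ and $F^S(x)\in[-\frac12,\frac12]^I$ by
\[
z^S_v(x)=\begin{cases}x_{h_S(v)}&\text{if $v$ has a host,}\\0&\text{otherwise,}\end{cases}
\qquad
F^S_i(x)=\begin{cases}g_v(z^S(x))&\text{if $i=h_S(v)$,}\\0&\text{if $i$ is not a host.}\end{cases}
\]

We check that this is local. Let $i$ lie in block $u$. Only the nodes of $V$ among $\pi_1^{-1}(u),\dots,\pi_D^{-1}(u)$ can be hosted at $i$. Let $V_u$ consist of these nodes and the inputs of the gates that output them, so that $|V_u|\le3D$. Let $\Gamma_0(i)$ be the union of block $u$ and the blocks $\pi_j(v)$ with $v\in V_u$ and $j\in[D]$. Then $F_i^S(x)$ depends only on $S\cap\Gamma_0(i)$ and on the coordinates of $x$ in $\Gamma_0(i)$, and
\[
|\Gamma_0(i)|\le K_0:=C(1+3D^2).
\]
Each node is an input of one gate, which has at most two outputs. So each node lies in $V_u$ for at most $3D$ values of $u$, and each coordinate lies in $\Gamma_0(i)$ for at most $K_0$ indices $i$.

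\paragraph{One round of freezing.}
We would like to use $S=\Free(x)$, but this choice is discontinuous in $x$. Instead, let $\mathbf S$ be the random set that contains each $j\in I$ independently with probability
\[
\omega_j(x)=\min\{1,\,4(1-|x_j|)\},
\]
and define
\[
F_i(x)=\E\big[F_i^{\mathbf S}(x)\big],\qquad \Psi_i(x)=\clip\big(4(x_i-F_i(x))\big).
\]
The expectation is a sum over the subsets of $\Gamma_0(i)$, so it takes a constant number of arithmetic operations to compute.

Each $F_i^S$ is $4$-Lipschitz and takes values in an interval of length $1$. Each of the at most $K_0$ relevant probabilities $\omega_j$ is $4$-Lipschitz. Hence $F_i$ is $(4+4K_0)$-Lipschitz, and $\Psi$ is $K_1$-local for $K_1=16K_0+20$. Since $|F_i(x)|\le1/2$, we also have
\begin{equation}\label{eq:freeze}
|x_i|\ge3/4\quad\Longrightarrow\quad\Psi_i(x)=\operatorname{sign}(x_i).
\end{equation}
In particular, $\Psi$ does not change frozen coordinates, and $\Free(\Psi(x))\subseteq\Free(x)$.

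By~\eqref{eq:freeze}, every coordinate with a fractional probability $\omega_j$ becomes frozen. The next lemma uses this to charge the errors caused by the random set to the progress made in the round. Let $\beta=\delta/(16CK_0)$.

\begin{lemma}\label{lem:progress}
Let $S=\Free(x)$ and $J=S\setminus\Free(\Psi(x))$. If $|S|\ge\eta|I|$ and $|J|\le\beta|I|$, then $z^S(x)$ violates at most $\delta n/2$ nodes.
\end{lemma}
\begin{proof}
If $j\notin S$, then $\omega_j(x)=0$. If $j\in S\setminus J$, then $|x_j|<3/4$ by~\eqref{eq:freeze}, and so $\omega_j(x)=1$. Thus $\mathbf S$ agrees with $S$ outside $J$ with probability one.

Call a coordinate $i$ \emph{clean} if $\Gamma_0(i)\cap J=\emptyset$. For clean $i$ we have $F_i(x)=F_i^S(x)$. The number of coordinates that are not clean is at most $K_0|J|\le K_0\beta\cdot4Cn=\delta n/4$. By Lemma~\ref{lem:host}, all but $\delta n/2$ nodes have a clean host.

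Let $v$ be a node with clean host $i$, and write $z=z^S(x)$. Then $i\in S\setminus J$, so $|\Psi_i(x)|<1$. Therefore $|z_v-g_v(z)|=|x_i-F_i(x)|<1/4$, and $v$ is not violated.
\end{proof}

\paragraph{The rounding theorem.}
A constant number of rounds now suffices.

\begin{theorem}\label{thm:round}
For every $\eta\in(0,1)$ there is a constant $K$ such that the following holds. Given a circuit, one can construct in polynomial time a set $I$ and a $K$-local map $\Phi:[-1,1]^I\to[-1,1]^I$, with its sets $\Gamma(i)$, such that
\begin{enumerate}
\item[(a)] $\Phi$ can be evaluated at rational points in polynomial time;
\item[(b)] $\Phi_i(x)=x_i$ whenever $|x_i|=1$;
\item[(c)] from any rational $x$ with $|\Free(\Phi(x))|\ge\eta|I|$, a $\delta$-solution of the circuit can be computed in polynomial time.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $T=\lceil1/\beta\rceil$, let $\Phi$ be the $T$-fold iterate of $\Psi$, and let $K=K_1^T$. Property (a) holds because $T$ is constant, and (b) follows from~\eqref{eq:freeze}.

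For (c), let $x^{(0)}=x$ and $x^{(r+1)}=\Psi(x^{(r)})$. The sets $\Free(x^{(r)})$ for $0\le r\le T$ are nested, and all have size at least $\eta|I|$. One of the $T$ rounds freezes at most $|I|/T\le\beta|I|$ new coordinates. We find this round and apply Lemmas~\ref{lem:progress} and~\ref{lem:decode} to its input.
\end{proof}

\section{Approximate Nash Equilibria}\label{sec:ne}

\paragraph{The upper bound.}
A player who puts probability $\rho$ on a best response has regret at most $1-\rho$. This gives the following folklore bound.

\begin{theorem}\label{thm:uniform}
In every $m$-action graphical game, the uniform profile is a $(1-1/m)$-NE.
\end{theorem}

\paragraph{The lower bound.}
Fix $m\ge2$ and rational constants $\eta\in(0,1)$ and $\gamma\in(0,1/2)$. Given a circuit, take $K$, $I$, $\Phi$, and the sets $\Gamma(i)$ from Theorem~\ref{thm:round}. Note that $K$ does not depend on $\gamma$.

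\paragraph{Targets.}
Let $p=(p_j)_{j\in I}$ be a family of distributions on $[m]$. For each $a\in[m-1]$, define $x^a(p)\in[-1,1]^I$ by
\[
x^a_j(p)=\clip\left(\frac{p_j(a)-1/m}{\gamma}\right).
\]
The \emph{target} $\tau_i(p)$ is the least $a\in[m-1]$ with $\Phi_i(x^a(p))<0$. If there is no such $a$, the target is $m$. It depends only on the distributions $p_j$ with $j\in\Gamma(i)$. We call $i$ \emph{decided} at $p$ if $|\Phi_i(x^a(p))|=1$ for all $a\in[m-1]$.

\begin{lemma}\label{lem:target}
For every $p$ and every $i\in I$, the following hold.
\begin{enumerate}
\item[(a)] $p_i(\tau_i(p))\le1/m+m\gamma$.
\item[(b)] If $i$ is decided at $p$, and $|\hat p_j(a)-p_j(a)|<\gamma/K$ for all $j\in\Gamma(i)$ and $a\in[m]$, then $\tau_i(\hat p)=\tau_i(p)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\tau=\tau_i(p)$. If $\tau<m$, then $\Phi_i(x^\tau(p))<0$. By Theorem~\ref{thm:round}(b) we have $x_i^\tau(p)\ne1$, and so $p_i(\tau)<1/m+\gamma$. If $\tau=m$, then in the same way $x_i^a(p)\neq-1$ for all $a<m$. Hence $p_i(a)>1/m-\gamma$ for all $a<m$, and $p_i(m)<1/m+(m-1)\gamma$. This proves (a).

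For (b), the vectors $x^a(\hat p)$ and $x^a(p)$ differ by less than $1/K$ in every coordinate of $\Gamma(i)$. So $\Phi_i(x^a(\hat p))$ differs by less than $1$ from $\Phi_i(x^a(p))\in\{-1,1\}$, and it has the same sign.
\end{proof}

\paragraph{The game.}
For each $i\in I$ we create a \emph{group} of
\[
k=\left\lceil\frac{2K^2}{\gamma^2}\ln\frac{2Km}{\gamma}\right\rceil
\]
players $(i,1),\dots,(i,k)$, each with action set $[m]$. The in-neighbours of $(i,\ell)$ are all the other players in the groups $j\in\Gamma(i)$. Given their actions, let $\hat p_j$ be the empirical distribution of the actions in group $j$. In this count, player $(i,\ell)$ herself is always recorded as playing action $1$, so $\hat p$ does not depend on her choice. Her payoff is
\begin{itemize}
\item $1$ if she plays $\tau_i(\hat p)$;
\item $0$ if she plays any other action.
\end{itemize}
The game is win-lose, and all in-degrees and out-degrees are at most $Kk$. Each tensor has constant size, so the game can be built in polynomial time.

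Given a profile $\vs$, let $p_j=\frac1k\sum_\ell s_{(j,\ell)}$ be the average strategy of group $j$. From now on, targets and decided groups refer to this $p$.

\begin{lemma}\label{lem:payoff}
Let $i$ be a decided group with target $\tau$. Every player in the group gets expected payoff at least $1-\gamma$ from $\tau$, and at most $\gamma$ from any other action. The average regret in the group is at least $1-1/m-(m+2)\gamma$.
\end{lemma}
\begin{proof}
Draw the actions of all players from $\vs$. By Hoeffding's inequality, the frequency of action $a$ in group $j$ differs from $p_j(a)$ by at least $\gamma/(2K)$ with probability at most
\[
2\exp\big(-k\gamma^2/(2K^2)\big)\le\gamma/(Km).
\]
So with probability at least $1-\gamma$ this happens for no $j\in\Gamma(i)$ and no $a\in[m]$. Recording $(i,\ell)$ as playing action $1$ changes each frequency by at most $1/k\le\gamma/(2K)$. By Lemma~\ref{lem:target}(b), we have $\tau_i(\hat p)=\tau$ with probability at least $1-\gamma$. This proves the first claim.

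The expected payoff of $(i,\ell)$ is at most $s_{(i,\ell)}(\tau)+\gamma$, so her regret is at least
\begin{equation}\label{eq:regret}
1-2\gamma-s_{(i,\ell)}(\tau).
\end{equation}
Averaging over $\ell$ and applying Lemma~\ref{lem:target}(a) proves the second claim.
\end{proof}

\begin{lemma}\label{lem:undecided}
From any rational profile at which at least $(m-1)\eta|I|$ groups are undecided, a $\delta$-solution of the circuit can be computed in polynomial time.
\end{lemma}
\begin{proof}
The set of undecided groups is the union of the $m-1$ sets $\Free(\Phi(x^a(p)))$. One of them has size at least $\eta|I|$, and Theorem~\ref{thm:round}(c) applies.
\end{proof}

\paragraph{The hardness result.}
A single decided group is enough to rule out an approximate equilibrium.

\begin{theorem}\label{thm:main}
For every $m\ge2$ and every constant $0<\eps<1-1/m$, finding an $\eps$-NE of an $m$-action graphical game is \ppad-complete, even for win-lose games of bounded degree.
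\end{theorem}
\begin{proof}
Build the game with $\eta=1/m$ and with $\gamma$ so small that $\eps<1-1/m-(m+2)\gamma$. By Lemma~\ref{lem:payoff}, no group is decided at an $\eps$-NE. Lemma~\ref{lem:undecided} then gives a $\delta$-solution, and Theorem~\ref{thm:pcp} completes the proof.
\end{proof}

\section{Weak Equilibria}\label{sec:weak}

Following~\cite{BPR16}, we now ask only that a given fraction of the players be close to equilibrium.

\paragraph{The upper bound.}
Choosing supports at random already satisfies many players.

\begin{theorem}\label{thm:weak-ub}
Given an $m$-action graphical game and $r\in[m]$, one can find in polynomial time a profile in which at least an $r/m$ fraction of the players have regret at most $1-1/r$. For $r=1$, these players are $0$-well-supported.
\end{theorem}
\begin{proof}
Choose $c_i\in[m]$ uniformly and independently for each player $i$, and let $i$ mix uniformly over $c_i+1,\dots,c_i+r$, taken modulo $m$. Her best responses do not depend on $c_i$, so her support contains one with probability at least $r/m$. In that event her regret is at most $1-1/r$, and for $r=1$ she plays a pure best response.

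The event depends only on the choices for $i$ and her in-neighbours, and the number of such choices is the size of her tensor. Its conditional probabilities can thus be computed in polynomial time. The method of conditional expectations now gives the required profile.
\end{proof}

\paragraph{The lower bound.}
We use the game of Section~\ref{sec:ne} with a small value of $\eta$.

\begin{theorem}\label{thm:weak}
Fix $m\ge2$ and constants $\eps\in(0,1)$ and $\rho\in(0,1]$. Each of the following problems is \ppad-complete for $m$-action win-lose graphical games of bounded degree.
\begin{enumerate}
\item[(a)] For $\eps<1-1/m$: find a profile with average regret at most $\eps$.
\item[(b)] For $\rho>\frac1{m(1-\eps)}$: find a profile in which at least a $\rho$ fraction of the players have regret at most $\eps$.
\item[(c)] For $\rho>1/m$: find a profile in which at least a $\rho$ fraction of the players are $\eps$-well-supported.
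\end{enumerate}
\end{theorem}
\begin{proof}
Take $\eta=\gamma$, with $2\gamma<1-\eps$. Consider any profile at which less than an $m\gamma$ fraction of the groups are undecided.

By Lemma~\ref{lem:payoff}, the average regret is at least $1-1/m-(2m+2)\gamma$.

By~\eqref{eq:regret}, a player in a decided group who has regret at most $\eps$ puts probability at least $1-\eps-2\gamma$ on the target. By Lemma~\ref{lem:target}(a) and Markov's inequality, the fraction of all players with regret at most $\eps$ is at most
\[
m\gamma+\frac{1/m+m\gamma}{1-\eps-2\gamma}.
\]

In a decided group, the target beats every other action by at least $1-2\gamma>\eps$. So an $\eps$-well-supported player in that group plays the target with probability one. By Lemma~\ref{lem:target}(a), the fraction of all players who are $\eps$-well-supported is at most $1/m+2m\gamma$.

In each of the three cases, these bounds show that the profile is not a solution when $\gamma$ is a small enough constant. Every solution therefore has at least $m\eta|I|$ undecided groups, and Lemma~\ref{lem:undecided} applies.
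\end{proof}

Part (a) matches Theorem~\ref{thm:uniform}. Theorem~\ref{thm:weak-ub} matches part (b) whenever $\eps=1-1/r$ for an integer $r$, and it matches part (c) for every $\eps$.

\section{Games of Bounded In-Degree}\label{sec:degree}

The degree in Theorem~\ref{thm:main} grows as $\eps$ approaches $1-1/m$. We now show that it has to, and that for fixed $m$ our reduction has the optimal rate of growth. Throughout this section, the games have in-degree at most $d$.

\subsection{A Fixed Number of Actions}

\paragraph{The upper bound.}
Let $0<t\le1/(2m)$. The strategy \emph{tilted towards $a$} puts probability $1/m+t$ on $a$, and $1/m-t/(m-1)$ on every other action.

The algorithm starts from the uniform profile. While some player who still mixes uniformly has regret above $1-1/m-t$, it tilts her towards a current best response. No player is changed twice, so the running time is polynomial. The plan of committing some players and leaving the rest uniform comes from the WSNE algorithm of~\cite{DFHM23}.

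We must show that later tilts cannot do much harm to a tilted player. The following estimate uses the classical change of measure from hypothesis testing~\cite{SGB67}. In this subsection, implicit constants depend only on $m$.

\begin{lemma}\label{lem:overlap}
Let $P$ and $Q$ be product distributions on at most $d$ copies of $[m]$. Suppose that in each coordinate either they agree, or $P$ is uniform and $Q$ is tilted. Then every event $A$ satisfies
\[
P(A^c)+Q(A)\ \ge\ \exp\left(-\frac{m^2t^2d}{8(m-1)}-O\big(t\sqrt d+t^3d\big)\right).
\]
\end{lemma}
\begin{proof}
Let $Z=\sum\sqrt{PQ}$, where the sum is over all outcomes. Let $M=\sqrt{PQ}/Z$, which is a product distribution, and let $\Lambda=\ln(Q/P)$. By Jensen's inequality,
\[
P(A^c)+Q(A)\ \ge\ \sum\min\{P,Q\}\ =\ Z\cdot\E_M\,e^{-|\Lambda|/2}\ \ge\ Z\cdot e^{-\E_M|\Lambda|/2}.
\]
Write $Z=\prod_jZ_j$ and $\Lambda=\sum_j\Lambda_j$ according to the coordinates. Where $P$ and $Q$ agree, $Z_j=1$ and $\Lambda_j=0$. In any other coordinate, write $Q_j(c)=(1+y_c)/m$. Then
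\[
|y_c|\le mt\le\tfrac12,\qquad\sum_cy_c=0,\qquad\frac1m\sum_cy_c^2=\frac{m^2t^2}{m-1}.
\]
Using $\sqrt{1+y}=1+y/2-y^2/8+O(|y|^3)$ and $\sqrt{1+y}\,\ln(1+y)=y+O(|y|^3)$, we get
\[
\ln Z_j=-\frac{m^2t^2}{8(m-1)}+O(t^3),\qquad\E_M\Lambda_j=O(t^3),\qquad|\Lambda_j|=O(t).
\]
The $\Lambda_j$ are independent under $M$. Hence $\E_M|\Lambda|\le|\E_M\Lambda|+\sqrt{\operatorname{Var}_M\Lambda}=O(t^3d+t\sqrt d)$, and the bound follows.
\end{proof}

\begin{theorem}\label{thm:degree-ub}
For every $m\ge2$ there is a constant $B_m$ such that the algorithm finds a $(1-1/m-t)$-NE for every rational $t$ with
\[
0<t\le\frac{2\sqrt{m-1}}{m}\cdot\frac{\sqrt{\ln d}-B_m}{\sqrt d}.
\]
\end{theorem}
\begin{proof}
The hypothesis gives $\ln d>B_m^2$ and $t\le\sqrt{\ln d/d}$. So $t^3d=O(1)$, and $t\le1/(2m)$ if $B_m$ is large. Let $\eps=1-1/m-t$. Players who are never tilted end with regret at most $\eps$.

Suppose that player $i$ is tilted towards $a$ and ends with regret above $\eps$. Let $b$ be a best response for her in the final profile. Then $b\ne a$, since otherwise her regret would be at most $1-s_i(a)=\eps$. Let $P$ be the distribution of her in-neighbours' actions when she is tilted, and let $Q$ be the final distribution. Let $A$ be the event that $R_i(a;\cdot)\ge R_i(b;\cdot)$.

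Under $P$, action $a$ beats $b$ by at most $P(A)$ in expectation. Her regret just before the tilt was therefore at most
\[
\frac{m-2}{m}+\frac{P(A)}m=1-\frac1m-\frac{P(A^c)}m,
\]
and so $P(A^c)<mt$. Under $Q$, action $b$ beats $a$ by at most $1-Q(A)$. Her final regret is therefore at most
\[
1-s_i(b)-s_i(a)\,Q(A)\le1-\frac1m+t-\frac{Q(A)}m,
\]
and so $Q(A)<2mt$.

Write $t=\frac{2\sqrt{m-1}}m\cdot\frac{\theta}{\sqrt d}$, where $0<\theta\le\sqrt{\ln d}-B_m$. Lemma~\ref{lem:overlap} gives a constant $B'>0$, depending only on $m$, such that
\[
e^{-\theta^2/2-B'(\theta+1)}\ \le\ P(A^c)+Q(A)\ <\ 3mt\ \le\ \frac{3m\theta}{\sqrt d}\ \le\ e^{3m\theta-(\theta+B_m)^2/2}.
\]
This is a contradiction once $B_m\ge B'+3m$.
\end{proof}

\paragraph{The lower bound.}
It suffices to track the degree in Section~\ref{sec:ne}.

\begin{theorem}\label{thm:degree-lb}
For every $m\ge2$ there is a constant $C_m$ such that, for every large enough constant $d$, finding a $\big(1-1/m-C_m\sqrt{\ln d/d}\,\big)$-NE of an $m$-action win-lose graphical game of in-degree at most $d$ is \ppad-complete.
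\end{theorem}
\begin{proof}
The proof of Theorem~\ref{thm:main} uses $\eta=1/m$, so $K$ depends only on $m$. It gives hardness for $\eps=1-1/m-(m+3)\gamma$ with in-degree at most $Kk\le L\gamma^{-2}\ln(1/\gamma)$, where $L\ge1$ depends only on $m$. Choose a rational $\gamma$ between $\sqrt{L\ln d/d}$ and twice this value. For large $d$ we have $\gamma<1/2$ and $\ln(1/\gamma)\le\ln d$, so the in-degree is at most $d$.
\end{proof}

\paragraph{Two actions.}
For $m=2$, Theorem~\ref{thm:degree-ub} is tight up to an additive $O(1/\sqrt d)$. The matching bound uses the gadgets of~\cite{DFHM23} with sharper parameters, and it does not need Theorem~\ref{thm:pcp}.

\begin{theorem}\label{thm:two}
Let $d$ and $\eps$ be constants with $0<\eps\le\frac12-(\sqrt{\ln d}+4)/\sqrt d$. Finding an $\eps$-NE of a two-action win-lose graphical game of in-degree at most $d$ is \ppad-complete.
\end{theorem}
\begin{proof}
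We reduce from the problem in Theorem~\ref{thm:pc}. Let $t=\sqrt{\ln d/d}$. Each node is represented by $d$ players with actions \zero and \one. The node has value $1$ if all its players put probability at least $1/2+t$ on \one, value $0$ if they all put at least $1/2+t$ on \zero, and value $\bot$ otherwise. A player gets payoff $1$ for playing the target of her node, and $0$ otherwise. The targets are as follows.
\begin{itemize}
\item For a \NAND gate, the target of $w$ is \zero exactly when a strict majority of the first $\lfloor d/2\rfloor$ players of $u$ play \one, and the same holds for $v$.
\item For a \PURE gate, the target of $v$ is \one exactly when more than $(1-t)d/2$ players of $u$ play \one. The target of $w$ is \one exactly when more than $(1+t)d/2$ of them do.
\end{itemize}
Consider an $\eps$-NE. If the target of a node is $b$ with probability at least $1-2/\sqrt d$, then each of its players $i$ has regret at least $1-s_i(b)-4/\sqrt d$. Hence $s_i(b)\ge1/2+t$, and the node has the value corresponding to $b$.

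If the inputs of a \NAND gate force its output, then Hoeffding's inequality shows that the target is wrong with probability at most $2\exp(-2\lfloor d/2\rfloor t^2)\le2/\sqrt d$. So the gate is satisfied.

For a \PURE gate, let $\mu$ be the average probability of \one among the players of $u$. A deviation of $t/2$ from $\mu$ in a given direction has probability at most $\exp(-dt^2/2)=1/\sqrt d$. Thus $v$ has value $0$ if $\mu\le1/2-t$, and value $1$ if $\mu\ge1/2$. Likewise $w$ has value $0$ if $\mu\le1/2$, and value $1$ if $\mu\ge1/2+t$. So this gate is also satisfied.
\end{proof}

\subsection{An Unrestricted Number of Actions}\label{sec:many}

\paragraph{The upper bound.}
We adapt the algorithms of~\cite{BGR08,HRS08} for games with few players.

\begin{theorem}
For any number of actions, a $\big(1-\frac1{e(d+1)}\big)$-NE of a graphical game of in-degree at most $d$ can be found in polynomial time.
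\end{theorem}
\begin{proof}
Let $\rho=1/(d+1)$, and process the players in any order. For player $i$, compute a best response $b_i$ to the profile in which earlier players use their assigned strategies and later players use action $1$. Let $i$ play $b_i$ with probability $\rho$, and action $1$ otherwise.

In the final profile, all her later in-neighbours play action $1$ with probability at least $(1-\rho)^d\ge1/e$. Conditioned on this event, $b_i$ is a best response. So no action beats $b_i$ by more than $1-1/e$, and her regret is at most $(1-\rho)+\rho(1-1/e)=1-\rho/e$.
\end{proof}

\paragraph{The lower bound.}
In Theorem~\ref{thm:main} the degree grows very quickly with $m$. If we give up the optimal number of actions, a local version of the filtering construction of Deng et al.~\cite{DLWZ26} needs a much smaller degree.

Fix a circuit and a constant $T\ge1$. The actions are the sequences $a\in\{-1,1\}^T$. Given distributions $p=(p_v)_{v\in V}$ on the actions, we define weights $w_v^r(a)$ and masses $\mu_v^r=\sum_ap_v(a)w_v^r(a)$. Start with $w_v^0(a)=1$, and for $r=1,\dots,T$ set
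\begin{gather*}
z_v^r=\frac1{\mu_v^{r-1}}\sum_ap_v(a)\,w_v^{r-1}(a)\,a_r,\qquad f_v^r=g_v(z^r)-z_v^r,\\
w_v^r(a)=w_v^{r-1}(a)\cdot\big(1-\tfrac13\max\{0,-a_rf_v^r\}\big).
\end{gather*}
Since $|f_v^r|\le3/2$, each round multiplies a weight by a factor in $[1/2,1]$. Let $U_v$ be the set of nodes from which $v$ can be reached through at most $T$ gates, including $v$ itself. Then $|U_v|\le2^{T+1}$, and $w_v^T$ depends only on $(p_u)_{u\in U_v}$.

\begin{lemma}\label{lem:filter}
Every node $v$ has an action $a$ with $w_v^T(a)=1$. If each of $z^1,\dots,z^T$ violates more than $\delta n/2$ nodes, then some node has $\mu_v^T\le e^{-\delta T/64}$.
\end{lemma}
\begin{proof}
For the first claim, choose each $a_r$ so that $a_rf_v^r\ge0$.

For the second claim, some node $v$ is violated in at least $\delta T/2$ rounds. Consider such a round, and assume by symmetry that $f_v^r>1/4$. Then $z_v^r<1/4$, so the actions with $a_r=-1$ carry at least $3/8$ of the mass. Each of them loses at least $1/12$ of its weight. Hence $\mu_v^r\le(1-1/32)\mu_v^{r-1}$. In the other rounds the mass does not increase.
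\end{proof}

\begin{lemma}\label{lem:stable}
If $\|\hat p_u-p_u\|_1\le\xi$ for all $u\in U_v$, then the weights computed from $\hat p$ satisfy $|\hat w_v^T(a)-w_v^T(a)|\le10^T\xi$ for all $a$.
\end{lemma}
\begin{proof}
We may assume that $\hat p=p$ outside $U_v$. Let $\lambda_r=\max_{u,a}|\ln\hat w_u^r(a)-\ln w_u^r(a)|$, so that $\lambda_0=0$.

We compare $z_u^r$ with $\hat z_u^r$ in two steps. First replace $p_u$ by $\hat p_u$ and keep the weights. The numerator and the denominator each change by at most $\xi$, and the denominator stays at least $2^{1-T}$. The ratio, which lies in $[-1,1]$, thus changes by at most $2^T\xi$. Next move the logarithms of the weights linearly to their new values. The derivative of the weighted mean is the covariance of $a_r$ and $\ln(\hat w_u^{r-1}(a)/w_u^{r-1}(a))$, which has absolute value at most $\lambda_{r-1}$. Therefore $|\hat z_u^r-z_u^r|\le\lambda_{r-1}+2^T\xi$.

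The vector $f^r$ is a $5$-Lipschitz function of $z^r$, and the logarithm of each factor is a $\frac23$-Lipschitz function of $f^r$. Hence $\lambda_r\le\lambda_{r-1}+4(\lambda_{r-1}+2^T\xi)$, which gives $\lambda_T\le5^T2^T\xi$. The claim follows because all weights are at most $1$.
\end{proof}

\begin{theorem}
There is a constant $c>0$ such that, for every large enough constant $d$, finding a $(1-d^{-c})$-NE of a graphical game with in-degree at most $d$ and at most $d$ actions is \ppad-complete.
\end{theorem}
\begin{proof}
Let $T=\lfloor(\log_2d-5)/14\rfloor$, and give each node a group of $k=16\cdot80^{2T}$ players. A player in group $v$ who plays $a$ receives $\hat w_v^T(a)$, computed from the empirical distributions $\hat p_u$ of the groups $u\in U_v$. As in Section~\ref{sec:ne}, she is herself recorded as playing a fixed action. There are $2^T\le d$ actions, and the in-degree is at most $2^{T+1}k\le2^{14T+5}\le d$.

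Given a profile, let $p_u$ be the average strategy of group $u$. Each empirical frequency has standard deviation at most $1/(2\sqrt k)$. Allowing for the player's own record, we get
\[
\E\|\hat p_u-p_u\|_1\le\frac{2^{T-1}}{\sqrt k}+\frac2k\le\frac{2^{T+1}}{\sqrt k}.
\]
We sum this over $U_v$ and apply Lemma~\ref{lem:stable}. For every player in group $v$, the expected payoff of action $a$ differs from $w_v^T(a)$ by at most $10^T4^{T+1}/\sqrt k=2^{-T}$. So each best response payoff in the group is at least $1-2^{-T}$, while the average payoff is at most $\mu_v^T+2^{-T}$.

If every $z^r$ violates more than $\delta n/2$ nodes, then by Lemma~\ref{lem:filter} some player has regret at least $1-3e^{-\delta T/64}$. For $c=\delta/1000$ and large $d$, this exceeds $1-d^{-c}$. So at a $(1-d^{-c})$-NE some $z^r$ violates at most $\delta n/2$ nodes, and Lemma~\ref{lem:decode} gives a $\delta$-solution.
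\end{proof}

\section{Conclusions}

For every fixed number of actions $m$, the tractability threshold for $\eps$-NE in graphical games is $1-1/m$, and a bound $d$ on the in-degree lowers it by $\Theta_m(\sqrt{\log d/d})$. Three questions remain.
\begin{itemize}
\item Can Theorem~\ref{thm:main} be derived from Theorem~\ref{thm:pc} alone? We use the PCP theorem to tolerate nodes without a clean host, and to freeze a constant fraction of the coordinates in each round.
\item Is the constant $2\sqrt{m-1}/m$ in Theorem~\ref{thm:degree-ub} optimal for $m\ge3$? What is the right exponent of $d$ when the number of actions is unrestricted?
\item What fraction of the players can efficiently be given regret at most $\eps<1-1/m$ when $1/(1-\eps)$ is not an integer? By Section~\ref{sec:weak}, the threshold lies between $\frac1m\lfloor\frac1{1-\eps}\rfloor$ and $\frac1{m(1-\eps)}$.
\end{itemize}

\end{document}
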